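\documentclass[preprint,nofootinbib,amsmath,amssymb,aps,prd]{revtex4-1}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ptl{\partial}
\def\Op{\mathop{\rm Op}\nolimits}
\def\R{\mathbb R}

\begin{document}

\centerline{\large{\bf Exact time evolution in the extended space of quantum cosmology}}
\bigskip

{\small We construct solutions of the unconstrained Schr\"odinger equation with ghosts whose regularized mean values coincide exactly with those of the reduced theory. For a flat universe with a massless scalar field, the construction is explicit and covers all Weyl-ordered observables of moderate growth at every time. It needs both negative-norm states and entanglement with the lapse. For a flat minisuperspace with an arbitrary smooth potential, we characterize the evolutions of local observables that a regularization can produce and show that the reduced evolution is among them. In contrast, a previously proposed Wheeler--DeWitt mean value is not equivalent to the reduced one under any correspondence of states.}
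\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

When two quantization schemes disagree, they may describe different physics, or the wrong states may have been compared. The problem of time \cite{DeWitt,Isham} supplies many such disagreements, because a time variable can be introduced before quantization, after it, or by enlarging the phase space.

Much is known about schemes whose states obey the constraint. Dirac and reduced quantization agree at one loop \cite{Barv}. Several relational formulations agree exactly when the clock does not interact with the other variables \cite{HSL} (see also \cite{Chat}). The BRST scalar product is related to group averaging \cite{CM,HM}. The extended-space Schr\"odinger equation \cite{SSV,Shest} is of a different kind. It keeps the lapse and the ghosts as variables, imposes no constraint, and has time-dependent solutions.

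Cherkas and Kalashnikov \cite{CK20} compared these pictures in a minisuperspace model and found that several low moments coincide for one wave packet. They left two questions open. First, the Wheeler--DeWitt (WDW) and reduced values of $\langle\phi^4\rangle$ differ, and they suggested that a map between the state spaces could remove the difference. Second, in the extended space they recovered only $\langle a^2\rangle$, after dropping a divergent term, and asked for a regularization that works in general. Their later proposal \cite{CK23} gives finite values of $\langle a^{2n}\rangle$, but these differ from the reduced ones for $n>1$. We know of no exact correspondence for this picture in the literature.

Here we answer both questions. The suggested map for the WDW mean value does not exist (Proposition 1). The regularization in the extended space does exist, and we give it explicitly (Theorem 1). We then extend the correspondence to arbitrary potentials and any number of variables (Theorem 2).

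\section{Classical picture}

We use the model and units of \cite{CK20}. For a flat universe with a massless scalar field, the Hamiltonian in conformal time is $Nh$, where
\be
h=-\frac12p_a^2+\frac{\pi_\phi^2}{2a^2}.
\ee
The constraint is $h=0$. With $N=1$ and the singularity at $\eta=0$, the expanding solutions are
\be
\pi_\phi=k,\qquad a=\sqrt{2|k|\eta},\qquad \phi(\eta)=\phi+\frac{\mathop{\rm sgn}k}{2}\ln\eta .
\label{sol}
\ee
They are labeled by $\zeta=(\phi,k)$, $k\ne0$, the data at $\eta=1$. This reduced phase space has two components, one for each sign of $k$.

The variables $x^\pm=ae^{\pm\phi}/\sqrt2$ map minisuperspace onto the quadrant $Q=\{x^\pm>0\}$. With their canonical momenta $p_\pm$ and $\alpha=\ln a$,
\be
h=-p_+p_-,\qquad \pi_\phi=x^+p_+-x^-p_-,\qquad dx^+dx^-=e^{2\alpha}d\alpha\,d\phi .
\ee
Hence $h$ generates a linear flow $\gamma_\tau$ on the space $\R^4$ of points $z=(x,p)$. It sends $x^\pm$ to $x^\pm-\tau p_\mp$ and leaves the momenta fixed.

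Let $z_\eta(\zeta)$ denote the solution (\ref{sol}) in these variables, so that $z_\eta=\gamma_{\eta-1}z_1$. For $k>0$,
\be
x^+=\sqrt k\,e^{\phi}\eta,\qquad x^-=\sqrt k\,e^{-\phi},\qquad p_+=0,\qquad p_-=-\sqrt k\,e^{\phi}.
\label{lines}
\ee
For $k<0$, one interchanges $+$ and $-$ and replaces $\zeta$ by $-\zeta$. The points $z_\eta(\zeta)$ fill the surface $\Sigma_\eta$ on which the constraint and the gauge condition hold.

\section{Quantum pictures with time}

\subsection{Schr\"odinger equation with a physical Hamiltonian}

The reduced theory has $H_{phys}=|k|/2\eta$ and $\hat\phi=i\ptl_k$. Its solutions are \cite{CK20}
\be
\Psi(k,\eta)=C(k)e^{-iF(k,\eta)},\qquad F=\frac{|k|}{2}\bigl(\ln(2|k|\eta)-1\bigr).
\ee
The quasi-Heisenberg picture gives the same mean values \cite{CK20,CK23}, so we take this theory as the reference. Unless stated otherwise, $C$ is smooth, normalized, and compactly supported in $k\neq0$.

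The Wigner functions of the $k>0$ and $k<0$ parts of $\Psi(k,1)$ add up to
\be
w(\phi,k)=\frac1\pi\int_{-|k|}^{|k|}e^{2iq\phi}\,\Psi(k+q,1)\Psi^*(k-q,1)\,dq .
\label{w}
\ee
This function has compact support in $k\ne0$ and decreases faster than any power of $\phi$. Time evolution multiplies $\Psi$ by $e^{-\frac i2|k|\ln\eta}$, which shifts the argument $\phi$ of $w$ exactly as in (\ref{sol}).

To quantize a phase-space function $f$ in the reduced theory, one restricts it to $\Sigma_\eta$ and applies Weyl ordering in $(\phi,k)$. Its mean value is therefore
\be
\langle f\rangle_{red}(\eta)=\int w(\zeta)\,f\bigl(z_\eta(\zeta)\bigr)\,d\zeta .
\label{red}
\ee
Formula (\ref{red}) treats the two signs of $k$ as separate sectors. This makes no difference for operators polynomial in $\hat\phi$, which do not connect the sectors. Nor does it matter for any operator if $C$ is supported on one half-line.

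\subsection{Time evolution from the WDW equation}

The WDW prescription of \cite{CK20} uses the solution $\psi=e^{-i|k|\alpha}C(k)/\sqrt{2|k|}$ and the factor $\delta_\eta=\delta\bigl(\alpha-\frac12\ln(2|k|\eta)\bigr)$:
\be
\langle\hat A\rangle_{WDW}=\int\psi^*\Bigl(|k|^{1/2}\hat A|k|^{-1/2}\delta_\eta\,\hat p_\alpha+\hat p_\alpha\,\delta_\eta\,|k|^{-1/2}\hat A|k|^{1/2}\Bigr)\psi\,d\alpha\,dk .
\label{wdw}
\ee
Here $\hat p_\alpha=i\ptl_\alpha$, and in the second term it acts to the left.

Let $\hat A$ be a Hermitian differential operator in $k$ whose coefficients are supported away from zero. The two terms of (\ref{wdw}) are then complex conjugate. Since $\hat p_\alpha\psi=|k|\psi$ and $\ptl_kF=\frac12\mathop{\rm sgn}k\,\ln(2|k|\eta)$, integration over $\alpha$ gives
\be
\langle\hat A\rangle_{WDW}={\rm Re}\int dk'\,\Psi^*(k')\Bigl[\hat A_k\,e^{ir(k,k')}\Psi(k)\Bigr]_{k=k'},
\label{wdw2}
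\ee
where $r(k,k')=F(k)-F(k')-(k-k')F'(k')$.

\medskip\noindent{\bf Proposition 1.} {\it For every nonzero smooth packet and every $\eta>0$, the prescription (\ref{wdw}) assigns a negative value to an operator of the form $\hat Y^\dagger\hat Y$. Hence no WDW packet has the same mean values as any state, pure or mixed, of the reduced theory.}

\medskip\noindent{\it Proof.} Choose a smooth $u\not\equiv0$ supported in a compact interval on which $k\Psi(k)\ne0$, and put $\hat Y=u\,\ptl_k^2\,\Psi^{-1}$. Integration by parts in (\ref{wdw2}) moves $\hat Y^\dagger$ to the variable $k'$ and cancels both factors of $\Psi$. We have
$$
\cos r=1-\tfrac18F''(k')^2(k-k')^4+O(|k-k'|^5),\qquad F''=\frac1{2|k|}.
$$
It follows that
\be
\langle\hat Y^\dagger\hat Y\rangle_{WDW}=\int|u|^2\bigl[\ptl_k^2\ptl_{k'}^2\cos r\bigr]_{k'=k}\,dk=-\frac34\int\frac{|u|^2}{k^2}\,dk<0 .
\ee
In the reduced theory this operator has a nonnegative mean in every state. $\square$

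\subsection{Evolution in the extended space}

\subsubsection{States and scalar product}

In the gauge $N'=0$, the extended-space equation is \cite{SSV,CK20}
\be
i\ptl_\eta\psi=\Bigl(N\hat h-\frac1N\ptl_\theta\ptl_{\bar\theta}\Bigr)\psi,\qquad
\hat h=\frac12e^{-2\alpha}\bigl(\ptl_\alpha^2-\ptl_\phi^2\bigr)=\ptl_+\ptl_- .
\label{ext}
\ee
As in \cite{CK20}, we take $\psi=(\bar\theta+\theta)\psi_1+i(\bar\theta-\theta)\psi_2$. The scalar product given there is $2i\int(\psi_2^*\psi_1-\psi_1^*\psi_2)\,dx\,dN$. In terms of $\chi_\pm=\psi_2\pm i\psi_1$, the equation and the mean value of a ghost-free operator become
\be
i\ptl_\eta\chi_\pm=N\hat h\chi_\pm,\qquad
\langle\hat A\rangle=\int dN\Bigl(\langle\chi_+|\hat A|\chi_+\rangle-\langle\chi_-|\hat A|\chi_-\rangle\Bigr).
\label{mean}
\ee
Equation (\ref{ext}) needs a boundary condition at $a=0$. We solve it on the whole $x^\pm$ plane, in the spirit of \cite{GT}. The restriction to $Q$ solves the original equation, and the weight outside $Q$ will vanish in the limit.

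Write $\Op f$ for Weyl quantization in the variables $x^\pm$, and $\mathcal S_j$ for the domain of $(\hat x^2+\hat p^2)^j$. We use three standard facts \cite{Folland,CG}.

(i) For any tempered distribution $f$, $\Op f$ is a bounded form on some $\mathcal S_j$. Its mean value is the pairing of $f$ with the Wigner function.

(ii) The group $e^{-i\tau\hat h}$ is strongly continuous on each $\mathcal S_j$, and $e^{i\tau\hat h}(\Op f)e^{-i\tau\hat h}=\Op(f\circ\gamma_\tau)$.

(iii) Let $e_n$, $n=(n_1,n_2)$, be the Hermite functions, and put $|n|=n_1+n_2$. For $0<t<1$, the operator $(1+t)^2\sum_n(-t)^{|n|}|e_n\rangle\langle e_n|$ has the Wigner function
\be
g_\epsilon(z)=(\pi\epsilon)^{-2}e^{-|z|^2/\epsilon},\qquad \epsilon=\frac{1-t}{1+t}.
\label{mehler}
\ee

The Gaussian (\ref{mehler}) is narrower than the uncertainty relation allows, which is possible because the weights alternate in sign. The ghosts in (\ref{mean}) can supply these signs. The dependence on $N$, which was discarded in \cite{CK20,CK23}, can carry the summation index even when $N$ is arbitrarily close to 1.

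\subsubsection{Exact regularization}

Define
\be
\xi_\zeta(q)=\pi^{-1/2}e^{iq\phi}\,\Psi(k+q,1)\quad\mbox{for }|q|<|k|,
\ee
and $\xi_\zeta(q)=0$ otherwise. By (\ref{w}), $w(\zeta)=\int\xi_\zeta(q)\xi^*_\zeta(-q)\,dq$.

Let $e_{n,\zeta}$ be $e_n$ displaced to the phase-space point $z_1(\zeta)$, and let $K_R=\{|\phi|\le R,\ R^{-1}\le|k|\le R\}$. For $\zeta\in K_R$, put
\be
\Xi_\pm(\zeta,q,n;x)=\frac{1+t}2\,t^{|n|/2}\Bigl[\xi_\zeta(q)\pm(-1)^{|n|}\xi_\zeta(-q)\Bigr]e_{n,\zeta}(x).
\label{Xi}
\ee
The $\mathcal S_j$ norm of $e_{n,\zeta}$ grows only polynomially in $n$, uniformly on $K_R$. Thus $\Xi_\pm\in\mathcal A\otimes\mathcal S_j$ for every $j$, where $\mathcal A=L^2(K_R\times\R)\otimes\ell^2(\mathbb N_0^2)$ is the space of the labels $(\zeta,q,n)$.

Fix any unitary map $\mathcal V:\mathcal A\to L^2(0,1)$, and set
\be
\chi_\pm(\eta,N)=\delta^{-1/2}\,e^{-iN(\eta-1)\hat h}\,(\mathcal V\Xi_\pm)\Bigl(\frac{N-1}\delta\Bigr),\qquad 1<N<1+\delta ,
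\label{state}
\ee
with $\chi_\pm=0$ for other $N$. This is a normalizable exact solution of (\ref{ext}). It depends linearly on $C$ and uses the reduced theory only at the instant $\eta=1$.

Call a real tempered distribution $f$ {\it admissible} at time $\eta$ if it is continuous in a neighborhood of $\Sigma_\eta$ and $f(z_\eta(\phi,k))$ grows at most polynomially in $\phi$, locally uniformly in $k\ne0$. Examples are $a^r\phi^n$ with $r>-2$, and these functions times powers of $\pi_\phi$ and $ap_a$, all extended by zero outside $Q$. Every bounded continuous function is also admissible.

\medskip\noindent{\bf Theorem 1.} {\it For every packet $C$, every $\eta>0$ and every admissible $f$, the solution (\ref{state}) satisfies}
\be
\lim_{R\to\infty}\ \lim_{\epsilon\to0}\ \lim_{\delta\to0}\ \langle\Op f\rangle(\eta)=\langle f\rangle_{red}(\eta).
\label{main}
\ee

\noindent{\it Proof.} Substitute $N=1+\delta\nu$ in (\ref{mean}). By (i), (ii) and dominated convergence in $\nu\in(0,1)$, the limit $\delta\to0$ replaces the evolution operator by $e^{-i(\eta-1)\hat h}$. This operator does not depend on $\nu$, so the unitary map $\mathcal V$ drops out. The integral over $\nu$ becomes an integral and a sum over $(\zeta,q,n)$.

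For $\sigma=\pm1$ and complex $y,y'$,
$$
\tfrac14|y+\sigma y'|^2-\tfrac14|y-\sigma y'|^2=\sigma\,{\rm Re}\,(y\,y'^*).
$$
The integral over $q$ of the difference of the two ghost sectors therefore produces $(-1)^{|n|}w(\zeta)$. The sum over $n$ is given by (iii), and we obtain
\be
\lim_{\delta\to0}\langle\Op f\rangle=\int_{K_R}d\zeta\,w(\zeta)\int dz\,g_\epsilon\bigl(z-z_1(\zeta)\bigr)\,f(\gamma_{\eta-1}z).
\label{step}
\ee

Write $f\circ\gamma_{\eta-1}$ as a compactly supported continuous function plus a tempered distribution that vanishes near the compact set $z_1(K_R)$. As $\epsilon\to0$, the first part contributes $f(z_\eta(\zeta))$ to the inner integral, uniformly on $K_R$. The second part contributes zero in the limit, because $g_\epsilon\to0$ in all Schwartz seminorms outside any neighborhood of the origin.

Finally, $w(\zeta)f(z_\eta(\zeta))$ is integrable, so the limit $R\to\infty$ gives (\ref{red}). $\square$

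\medskip
No term is subtracted in (\ref{main}). By linearity and polarization, the equality also holds for matrix elements between different packets.

Taking $f=1$ and the indicator function of $Q$ shows that the norm tends to 1 and the weight outside $Q$ tends to 0. Every admissible symbol that vanishes on $\Sigma_\eta$ has zero limiting mean. In particular, $\langle\hat h^n\rangle\to0$ for all $n\ge1$. The constraint and the gauge condition thus hold in the mean values, while the time dependence survives.

Functions of $a$ and $\phi$ are represented by ordinary multiplication operators. For momenta the Weyl ordering matters: for example, $\Op(\pi_\phi^2)=\hat\pi_\phi^2-\frac12$.

\subsubsection{Why the ghosts and the lapse are both needed}

\noindent{\bf Proposition 2.} {\it
(a) Suppose that $\chi_-=0$ and $N\ge\frac12$ on the support of the state. Then the means of $a^2=2x^+x^-$ and $a^4$ cannot both converge to their reduced values on any interval of $\eta$.

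(b) Suppose that $N$ is set to 1 and removed as a variable. Then, for a packet supported in $k>0$, the means of $\Op f$ cannot converge to (\ref{red}) for all Schwartz symbols $f$, even at a single time.}

\medskip\noindent{\it Proof.} (a) The Heisenberg operator is
$$
a^2(\eta)=a^2+i\eta[N\hat h,a^2]-2\eta^2N^2\hat h .
$$
Hence $\langle a^2\rangle=\sum_{j\le2}c_j\eta^j$ and $\langle a^4\rangle=\sum_{j\le4}d_j\eta^j$. With $\chi=\chi_+(0)$, we have $d_0=\|a^2\chi\|^2$ and $d_4=4\|N^2\hat h\chi\|^2$. The Schwarz inequality gives
\be
|c_1|\le2\|N\hat h\chi\|\,\|a^2\chi\|\le2\sqrt{d_0d_4}.
\ee
Convergence on an interval implies convergence of the coefficients. The reduced values are $c_1=2\langle|k|\rangle>0$ and $d_0=d_4=0$, which violate this inequality.

(b) Without $N$, the mean value is ${\rm Tr}(\rho\hat A)$ with $\rho=|\chi_+\rangle\langle\chi_+|-|\chi_-\rangle\langle\chi_-|$. All $3\times3$ determinants $\det\langle u_i|\rho|u'_j\rangle$ with Schwartz functions $u_i,u'_j$ vanish. Their entries are means of operators with Schwartz symbols, so the determinants vanish in any limit as well.

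Now transport the measure in (\ref{red}) back to $\eta=0$, using (ii). By (\ref{lines}), it becomes $\delta(x^+)\delta(p_+)$ times a finite measure of total mass 1 in $(x^-,p_-)$. The point measure is the Wigner function of $2\Pi$, where $\Pi$ is the parity operator \cite{Royer}. The required operator is therefore $2\Pi\otimes\sigma$ with $\sigma$ bounded and nonzero. It has infinite rank, so one of the determinants is nonzero. $\square$

\subsection{Models with an arbitrary potential}

Consider now
\be
h=\frac12G^{ij}p_ip_j+U(x),\qquad x\in Q\subset\R^d,\quad d\ge2 .
\ee
Here $G$ is constant, symmetric and nondegenerate, $Q$ is a product of open intervals, and $U$ is any smooth real function on $Q$. A Friedmann universe with curvature $K$ and any smooth scalar potential has this form in the variables $x^\pm$, with $U=a^4V(\phi)-Ka^2/2$. So do the diagonal Bianchi class A models with minimally coupled scalars, once the lapse is rescaled by the volume. The extended theory is again (\ref{mean}).

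Fix an open time interval $I$. A {\it local observable} is a real polynomial in $p$ with coefficients in $C_c^\infty(I\times Q)$. Its degree is the degree in $p$.

\subsubsection{Operator ordering}

Put $v=Gp$. The Liouville operator is $L=L_0+L_1$, where $L_0=v^i\ptl_i$ and $L_1=-\ptl_iU\,\ptl_{p_i}$. The Moyal formula gives
\be
i[\hat h,\Op b]=\Op\bigl((L+M)b\bigr),\qquad
M=\frac1{24}\,\ptl_i\ptl_j\ptl_lU\;\ptl_{p_i}\ptl_{p_j}\ptl_{p_l}+\dots,
\label{moyal}
\ee
where the omitted terms contain at least five momentum derivatives. The term $M$ spoils the argument of Theorem 1. On local observables it can be absorbed into the ordering.

\medskip\noindent{\bf Lemma.} {\it There is a linear map $T$ of local observables, acting on $x$ and $p$ only, such that $\deg(Tf-f)\le\deg f-4$ and $TL=(L+M)T$. Thus the operators $\hat f=\Op(Tf)$ obey $i[\hat h,\hat f]=\widehat{Lf}$ exactly, and they are Weyl-ordered up to degree three.}

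\medskip\noindent{\it Proof.} We first construct a left inverse of $L_0$. Let $\vartheta(x^1)$ be a smooth step that rises from 0 to 1 within a compact subinterval of the first side of $Q$. Set
$$
\mathcal Jg=\int_{-\infty}^{x^1}g\,dx^1-\vartheta(x^1)\int_{-\infty}^{\infty}g\,dx^1,\qquad
S_0f=\mathcal J\,\frac{f-f|_{v^1=0}}{v^1}.
$$
These maps preserve support in every closed box (product of intervals) in $Q$ whose first side contains that subinterval. Also, $\mathcal J\ptl_1=1$ on compactly supported functions.

It follows that $S_0L_0=1+E$, with $E=S_0\sum_{i\ge2}v^i\ptl_i$. The operator $E$ preserves the total degree and lowers the degree in $v^1$, so it is nilpotent in each degree. Therefore $S=(1+E)^{-1}S_0$ lowers the degree by one and satisfies $SL_0=1$.

Define $T=1$ in degree zero. For $f$ homogeneous of degree $n\ge1$, put $b=Sf$ and define recursively
\be
Tf=f-L_0b+(L+M)Tb-TL_1b .
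\ee
If $f=L_0b'$, then $b=b'$, and this formula says $TLb'=(L+M)Tb'$. The definition can also be written as
\be
(T-1)f=Mb+(L+M)(T-1)b-(T-1)L_1b .
\label{Trec}
\ee
By induction, the right side has degree at most $n-4$. $\square$

\subsubsection{Attainable evolutions}

We describe an evolution by a signed measure $\ell$ on $I\times Q\times\R^d$. We assume that all momentum moments of $|\ell|$ are finite over compact subsets of $I\times Q$.

A {\it regularization} consists of two sequences. The first is a sequence of potentials $U_j\in C_c^\infty(\R^d)$ that equal $U$ near boxes exhausting $Q$. The second is a sequence of solutions of (\ref{mean}) with potential $U_j$, Schwartz in $x$, with $\langle1\rangle_j=1$ and with support in $N$ shrinking to 1. We say that it {\it reproduces $\ell$ through degree $m$} if
\be
\int\langle\hat f\rangle_j\,d\eta\to\ell(f),\qquad \int\langle(N-1)\hat f\rangle_j\,d\eta\to0
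\label{repr}
\ee
for every local observable $f$ of degree at most $m$.

\medskip\noindent{\bf Theorem 2.} {\it Let $0\le m\le\infty$. A regularization reproducing $\ell$ through degree $m$ exists if and only if}
\be
\ell(\ptl_\eta b+Lb)=0\quad\mbox{\it for all local $b$ with }\deg b<m .
\label{liou}
\ee

The proof uses the high-velocity method of inverse scattering \cite{EW} (see \cite{Eskin} for time-dependent coefficients). It also uses the kernel of the tensor ray transform \cite{Shar}, whose description we rederive in Step 2.

\medskip\noindent{\it Proof.} For large $j$, the Lemma gives $\frac{d}{d\eta}\langle\hat b\rangle_j=\langle\widehat{\ptl_\eta b}+N\widehat{Lb}\rangle_j$. Integrating over $\eta$ and using (\ref{repr}) proves necessity.

For sufficiency, choose closed boxes $B_j$ exhausting $I\times Q$, large enough that $T$ preserves support in them. Take $U_j=U$ near the spatial part of $B_j$. Fix an integer $s>(d+3)/2$, so that the Sobolev space $H^s(\R^{d+1})$ embeds in $C^1$. Let $X_j$ be the real Hilbert space of symbols of degree at most $\min(m,j)$ whose coefficients belong to $H^s$ and are supported in $B_j$.

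For a Schwartz solution $u(\eta)$ of $i\ptl_\eta u=\hat h_ju$, put
$$
\Lambda_u(f)=\int\langle u(\eta)|\hat f|u(\eta)\rangle\,d\eta .
$$
The $x$-derivatives in $T$ can be moved onto the Wigner function of $u$. Hence $\Lambda_u$, like $\ell$, is continuous in the supremum norm of coefficients supported in a fixed box. We will show that
\be
\Lambda_u(f)=0\ \mbox{ for all }u\quad\Longrightarrow\quad\ell(f)=0,\qquad f\in X_j .
\label{claim}
\ee
The hypothesis is invariant under time translations. We may therefore mollify $f$ in $\eta$ and assume that its coefficients are smooth in $\eta$ with values in $C^1$. Let $f_n$ be its part of highest degree.

\smallskip{\it Step 1: fast packets.} Consider the equation
$$
i\ptl_tu=\bigl(\tfrac12G^{il}\hat p_i\hat p_l+U_j(x+c+tc')\bigr)u
$$
with fixed Schwartz initial data. On bounded time intervals, $u$ and $\ptl_tu$ are bounded in Schwartz space, uniformly in the vectors $c$ and $c'$. This follows by commuting $x^\beta\ptl^{\beta'}$ with the equation and applying Gronwall's inequality, because all $x$-derivatives of the potential are bounded uniformly in $c,c',t$.

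Let $u_\lambda$ be the solution equal to $e^{i\lambda p_0\cdot x}u_0(x)$ at $\eta=\eta_0$, where $p_0\ne0$. By a Galilean transformation, its Wigner function at time $\eta_0+t$ is $\omega_{\lambda,t}(x-\lambda tGp_0,\,p-\lambda p_0)$. The functions $\omega_{\lambda,t}$ are bounded in Schwartz space. As $t\to0$, they tend to the Wigner function of $u_0$, uniformly in $\lambda$. With $t=\tau/\lambda$,
$$
\lambda^{1-n}\Lambda_{u_\lambda}(f)=\int d\tau\,dx\,dp\;\omega_{\lambda,\tau/\lambda}(x,p)\,\lambda^{-n}(Tf)\Bigl(\eta_0+\frac\tau\lambda,\,x+\tau Gp_0,\,p+\lambda p_0\Bigr).
$$
The coefficients of $Tf$ form a bounded family of compactly supported distributions in $x$, and its leading part is $f_n$. The integrand in $\tau$ is thus $O((1+|\tau|)^{-2})$, uniformly in $\lambda\ge1$. Letting $\lambda\to\infty$ gives
$$
\int dx\,|u_0(x)|^2\int d\tau\,f_n(\eta_0,x+\tau Gp_0,p_0)=0 .
$$
Since $u_0$, $p_0$ and $\eta_0$ are arbitrary,
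\be
\int_{-\infty}^\infty f_n(\eta,x+\tau Gp,p)\,d\tau=0\qquad\mbox{for all }\eta,\ x,\ p\ne0 .
\label{ray}
\ee

\smallskip{\it Step 2: lowering the degree.} For $p\neq0$, put
$$
b(\eta,x,p)=\int_{-\infty}^0f_n(\eta,x+\tau Gp,p)\,d\tau .
$$
Then $L_0b=f_n$. If $x$ lies outside the spatial box, one of the two half-lines from $x$ misses the box. By (\ref{ray}), $b$ is therefore supported in the box.

The Fourier transforms in $x$ satisfy $i(\kappa\cdot Gp)\,\tilde b(\kappa,p)=\tilde f_n(\kappa,p)$. For $\kappa\ne0$, the polynomial $\tilde f_n(\kappa,\cdot)$ thus vanishes on the hyperplane $\kappa\cdot Gp=0$; here we use $d\ge2$. It is consequently divisible by $\kappa\cdot Gp$. If $n=0$, this forces $f=0$.

If $n\ge1$, it makes $\tilde b$ a homogeneous polynomial of degree $n-1$ in $p$. Interpolation at finitely many values of $p$ shows that the same holds for $b$, with coefficients as regular as those of $f_n$.

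Put $g=\ptl_\eta b+Lb$. Then $\Lambda_u(g)=0$ by the Lemma, and $\ell(g)=0$ by (\ref{liou}). Both identities extend from smooth to $C^1$ coefficients by mollification. The symbol
$$
f-g=(f-f_n)-\ptl_\eta b-L_1b
$$
has lower degree than $f$ and the same regularity, and all $\Lambda_u$ annihilate it. Induction on $n$ proves (\ref{claim}).

\smallskip{\it Step 3: the state.} By (\ref{claim}), $\ell$ lies in the closed real span of the $\Lambda_u$ in the dual of $X_j$. Choose a finite sum $\sum_r\sigma_r\Lambda_{u_r}$, with $\sigma_r=\pm1$, within distance $1/j$ of $\ell$.

Add one more packet, with sign and weight chosen so that $\sum_r\sigma_r\|u_r\|^2=1$. By the uniform bounds of Step 1, its functional has norm less than $1/j$ if the packet is placed far enough away.

Take functions $\nu_r(N)$ of unit $L^2$ norm with disjoint supports in $(1,1+\delta_j)$, and set
\be
\chi_\pm(\eta,N)=\sum_{r:\ \sigma_r=\pm1}\nu_r(N)\,u_r(N\eta).
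\ee
This solves (\ref{mean}), and $\langle1\rangle_j=1$. Each $u_r$ is continuous in time with values in Schwartz space. For sufficiently small $\delta_j<1/j$, both errors in (\ref{repr}) are therefore at most $3\|f\|_{X_j}/j$. A fixed local $f$ of degree at most $m$ belongs to $X_j$ for all large $j$, with a norm independent of $j$. This proves (\ref{repr}). $\square$

\subsubsection{Correspondence with the reduced theory}

Let $\zeta$ be canonical coordinates on a reduced phase space, obtained by imposing $h=0$ and a gauge condition at one instant. Let $z_\eta(\zeta)$, $\eta\in I$, be the classical solutions with $N=1$, and let $w$ be the Wigner function of a reduced state. Weyl quantization of the evolving constants $f(\eta,z_\eta(\zeta))$ \cite{Rovelli} gives the mean values
\be
\ell_{red}(f)=\int d\eta\,d\zeta\;w(\zeta)\,f\bigl(\eta,z_\eta(\zeta)\bigr).
\ee
This generalizes (\ref{red}); a related Wigner description was used in \cite{CK05}. We assume that these integrals converge absolutely for local $f$. Denote by $\mu$ the restriction of $\ell_{red}$ to observables of degree zero, that is, the configuration density.

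\medskip\noindent{\bf Corollary.} {\it For every smooth potential, a single regularization reproduces $\ell_{red}$ for all local observables. In particular, $\int\langle\widehat{hf}\rangle_j\,d\eta\to0$ for every local $f$. If $\hat f$ is replaced by the plain Weyl operator $\Op f$, reproduction through degree three is always possible. Through degree four it is possible if and only if all third derivatives of $U$ vanish on the support of $\mu$.}

\medskip\noindent{\it Proof.} Along each trajectory, $\ptl_\eta b+Lb$ is a total derivative and $h=0$. Theorem 2 thus applies with $m=\infty$. We have $T=1$ through degree three.

For quartic $f$, Eq.~(\ref{Trec}) gives $Tf-f=MSf$. This has degree zero and is proportional to third derivatives of $U$, which proves sufficiency of the last condition.

Conversely, suppose that Weyl operators reproduce $\ell_{red}$ through degree four. The necessity argument of Theorem 2, with (\ref{moyal}) in place of the Lemma, gives $\ell_{red}(Mb)=0$ for cubic $b$. The choice $b=\beta(\eta,x)p_ip_jp_l$ yields $\int\beta\,\ptl_i\ptl_j\ptl_lU\,d\mu=0$ for every test function $\beta$. $\square$

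\section{Discussion of the results and their range of validity}

Table~\ref{tab} compares the results for the packet $C=2\,(3\sqrt\pi)^{-1/2}k^2e^{-k^2/2}$ used in \cite{CK20,CK23}. This packet is not compactly supported away from zero. To apply Theorem 1, multiply it by $\varphi(k/r)\bigl(1-\varphi(rk)\bigr)$, where $\varphi$ is a smooth bump equal to 1 near zero, and let $r\to\infty$ last.

Near $k=0$ we have $\Psi=O(k^2)$, $\Psi'=O(k)$ and $\Psi''=O(1)$. The truncated wave functions therefore converge in $H^2$, also with polynomial weights, and all entries of the table converge. In particular,
\be
\langle a^{2n}\rangle=\frac{4}{3\sqrt\pi}\,\Gamma\Bigl(\frac{n+5}2\Bigr)(2\eta)^n .
\ee
For this particular packet, $\langle\phi^6\rangle$ is sensitive to the point $k=0$ and is not obtained by the truncation. For the packets of Theorem 1, all powers of $\phi$ are reproduced.

\begin{table}[h]
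\caption{Mean values in the extended space. A plus means exact agreement with the reduced theory, and a blank means that no value was obtained.}
\label{tab}
\begin{tabular}{lcccc}
\hline
Observable & Reduced value & Ref.~\cite{CK20} & Ref.~\cite{CK23} & Theorem 1\\
\hline
$a^2$ & $16\eta/(3\sqrt\pi)$ & $+$ (after subtraction) & $+$ & $+$\\
$a^4$ & $10\eta^2$ & divergent & $2\eta^2$ & $+$\\
$a^{2n}$, $n\ge3$ & see text & & different & $+$\\
$a,\ \phi^2,\ \phi^4$ & Eq.~(\ref{red}) & & & $+$\\
\hline
\end{tabular}
\end{table}

Wigner functions concentrated on a constraint surface have been considered before \cite{KFRF}, as have non-positive functionals on the kinematical algebra \cite{BT}. The new point of Theorem 1 is that the reduced evolution is realized by actual solutions of (\ref{ext}), with the scalar product already proposed for that equation and with a linear map of states. Proposition 2(b) shows that the formulation of \cite{CK23}, in which $N$ is removed, cannot do this for the full set of observables.

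The case $m=0$ of Theorem 2 imposes no condition at all. The extended space can therefore reproduce the configuration density of any reduced Schr\"odinger equation, but it can equally reproduce any other density. The choice of regularization is thus part of the definition of the theory, and agreement for a few configuration moments does not single it out. The regularizations of Theorem 1 and the Corollary satisfy the stronger requirement that the constraint hold in all the mean values considered.

The results have several limits. They embed the reduced theory in the extended one and do not derive it independently. As in \cite{CK20}, BRST invariance of the states is not imposed. Theorem 2 is an existence statement for time-smeared local observables, and its ordering $T$ is nonlocal in minisuperspace and not unique. Curved minisuperspaces and inhomogeneous gravity are not treated.

\section{Conclusion}

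The extended-space Schr\"odinger equation reproduces the reduced evolution exactly, provided that the state is entangled with the lapse and includes both signs of the ghost norm. To summarize:
i) for the massless model, formula (\ref{state}) gives the correspondence explicitly for all admissible observables and all $\eta>0$;
ii) neither the lapse nor the negative-norm sector can be dropped;
iii) for any smooth potential on a flat minisuperspace, the correspondence holds for all local observables, with an ordering that equals Weyl's through cubic order;
iv) the WDW prescription (\ref{wdw}) is not positive, so no choice of states makes it equivalent to the reduced theory.

\end{document}
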